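\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\F{\mathfrak{F}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}

\begin{document}
\title[Null completeness and leafwise completeness]{On null completeness and leafwise completeness\\ in foliated lightlike geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a foliation of a compact manifold carry a torsion-free leafwise connection preserving a degenerate Riemannian metric with one-dimensional radical. Hanounah and Mehidi asked whether the leaves are complete as soon as their null geodesics are. They proved it for flat connections and for totally geodesic lightlike foliations of codimension one in Lorentzian manifolds. We extend both theorems to a single criterion, valid leaf by leaf and in any codimension. We then answer the question: the implication holds without further hypothesis exactly when the manifold has dimension at most $2$, and there is a real analytic counterexample on the $3$-torus. In codimension zero the obstruction is arithmetic. If the null leaves are not dense, the implication holds for all compatible connections if and only if their frequency vector has finite uniform Diophantine exponent. Finally, in codimension zero, null completeness is always equivalent to the completeness of almost every geodesic.
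\medskip

\noindent\textbf{Mathematics Subject Classification:} 53C12, 53C22, 53C50, 37C55.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Compactness does not force an affine connection to be geodesically complete, but it often does so in the presence of parallel objects. This is the case for connections with precompact holonomy \cite{AS}, and for Lorentzian metrics that are flat \cite{Car89} or have a parallel null vector field \cite{LS,MZ}. Hanounah and Mehidi \cite{HM} began the study of the same problem for the leaves of a foliation.

\subsection{Leafwise completeness}
We call \textit{lightlike foliated manifold} a quadruple $(M,\F,\nabla,h)$ made of a smooth foliation $\F$ of a compact connected manifold $M$, a smooth torsion-free connection $\nabla$ on $T\F$ along the leaves, and a smooth $\nabla$-parallel positive semidefinite form $h$ on $T\F$ with radical of rank $1$. The radical is tangent to a $1$-dimensional foliation $\N$, and the geodesics tangent to $\N$ are the \textit{null geodesics}. Codimension $0$ is allowed, in which case $M$ is the only leaf. We assume that $M$ and $\N$ are orientable. This can be arranged by a finite cover, which does not affect completeness.

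\begin{question}[{\cite[Question 1.2]{HM}}]\label{Q}
If all null geodesics are complete, are the leaves of $\F$ complete?
\end{question}

Torsion is not mentioned in \cite{HM}. If it is allowed, there is an elementary counterexample (Example \ref{ex:torsion}), so the torsion-free case is the substantial one. The main theorem of \cite{HM} (Theorem 1.3 there) gives a positive answer when $\F$ is a totally geodesic lightlike foliation of codimension $1$ of a Lorentzian manifold. The flat case is \cite[Theorem 1.13]{HM}. We know of no other result on the question.

Our first theorem contains these two. Let $V$ be a nowhere vanishing vector field tangent to $\N$, and write $\nabla_VV=\kappa V$.

\begin{theorem}\label{thm:criterion}
Let $F$ be a leaf of a lightlike foliated manifold. Assume that $F$ carries a bounded smooth $1$-form $\eta$ with $\eta(V)=\kappa$ and $\iota_Vd\eta=0$. Then $F$ is complete if and only if the null geodesics contained in $F$ are complete.
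\end{theorem}

Such a form exists in the Lorentzian situation above. It also exists, in any codimension, when the Ricci tensor of $\nabla$ satisfies $\mathrm{Ric}(\cdot,V)=0$ (Corollary \ref{cor:cases}). However, the hypothesis cannot be removed.

\begin{theorem}\label{thm:example}
On $\T^3$ there are a constant degenerate Riemannian metric $h$ with radical of rank $1$, and a real analytic torsion-free connection $\nabla$ preserving $h$, such that every null geodesic is complete and $\nabla$ is incomplete.
\end{theorem}

Together with Theorem \ref{thm:arith} below, this settles Question \ref{Q} in every dimension.

\begin{corollary}\label{cor:dim}
The answer to Question \ref{Q} is positive if $\dim M\le2$. For every $m\ge3$ and every $2\le d\le m$, there is a real analytic counterexample on $\T^m$ with leaves of dimension $d$.
\end{corollary}

It also shows that the foliation in \cite[Theorem 1.3]{HM} cannot be replaced by a single compact hypersurface.

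\begin{corollary}\label{cor:lor}
There is a real analytic Lorentzian $4$-torus containing a compact totally geodesic lightlike hypersurface which is incomplete, although all its null geodesics are complete. No such hypersurface exists in an Einstein Lorentzian manifold.
\end{corollary}

\subsection{The arithmetic obstruction}
Suppose that $\N$ is a Riemannian flow on $M$. This is automatic in codimension $0$. By Carri\`ere's theorem \cite{Car84}, the closure of a generic leaf of $\N$ is a torus $\T^k$ on which $\N$ is linear, directed by a vector $\omega\in\R^k$ with rationally independent coordinates. Up to scale and the action of $\mathrm{GL}_k(\Z)$, this \textit{frequency vector} depends only on $\N$ (Subsection \ref{ss:carriere}).

\begin{definition}
The vector $\omega$ has \emph{infinite uniform exponent} if, for every $\tau>0$ and every sufficiently large $Q$, there is $n\in\Z^k$ with $0<|n|\le Q$ and $|n\cdot\omega|\le Q^{-\tau}$. Otherwise it has \emph{finite uniform exponent}.
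\end{definition}

Diophantine vectors have finite uniform exponent. So do all vectors with $k\le2$, including the Liouville ones. Vectors with infinite uniform exponent exist for each $k\ge3$, by Khintchine \cite{Kh}.

\begin{theorem}\label{thm:arith}
Let $(M,\F,\nabla,h)$ be a lightlike foliated manifold such that $\N$ is a Riemannian flow on $M$, with frequency vector $\omega$.
\begin{enumerate}
\item If $\omega$ has finite uniform exponent and the null geodesics are complete, then the leaves of $\F$ are complete.
\item Assume that $\F$ has codimension $0$ and that $\N$ has no dense leaf. If $\omega$ has infinite uniform exponent, then $h$ is preserved by an incomplete smooth torsion-free connection whose null geodesics are all complete.
\end{enumerate}
\end{theorem}

In codimension $0$, this characterizes the pairs $(M,h)$ for which Question \ref{Q} has a positive answer, with one exception. When $M$ is a torus with dense null leaves and $\omega$ has infinite uniform exponent, Theorem \ref{thm:example} gives a counterexample for some $\omega$. We do not decide whether there is one for every such $\omega$.

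\subsection{Almost every geodesic}
The following form of the statement in Question \ref{Q} needs no hypothesis on the curvature or on the frequencies.

\begin{theorem}\label{thm:ae}
Let $(M,\F,\nabla,h)$ be a lightlike foliated manifold.
\begin{enumerate}
\item If the null geodesics are complete then, for every holonomy-invariant transverse measure of $\F$, almost every vector of $T\F$ is tangent to a complete geodesic.
\item In codimension $0$, either all null geodesics and Lebesgue almost all geodesics are complete, or some null geodesic is incomplete and a nonempty open subset of $TM$ consists of vectors tangent to incomplete geodesics.
\end{enumerate}
\end{theorem}

\subsection{Sources of the methods}
The proof of Theorem \ref{thm:criterion} does not use \cite{HM}. It adapts the ribbon argument of Moncrief and Isenberg \cite{MI} (see also \cite{GM}), which compares two null generators of a compact horizon. Here a spacelike geodesic is compared with a null one. Theorem \ref{thm:example} combines a barrier argument for second order equations with periodic approximations in the manner of Anosov and Katok \cite{AK}. Frequencies of a similar kind appear in Yoccoz's counterexample to the Denjoy--Koksma property \cite{Yoc}. The choice of a resonant subspace in Proposition \ref{prop:ode} is an idea from Nekhoroshev's theory \cite{Nek}. Theorems \ref{thm:example} and \ref{thm:ae} have analogues for the quasi-periodic Fermi--Ulam model, where escaping orbits may exist \cite{Zh} but are rare \cite{KO}.
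\medskip

\paragraph{\textbf{Organization of the paper}}
Section \ref{s:eq} reduces the geodesic equation to a scalar equation. Theorem \ref{thm:criterion} is proved in Section \ref{s:crit}, and Theorem \ref{thm:example} in Section \ref{s:ex}. Section \ref{s:arith} contains the proofs of Theorem \ref{thm:arith} and Corollary \ref{cor:dim}, and Section \ref{s:ae} that of Theorem \ref{thm:ae}.

\section{Foliated lightlike geometry: the geodesic equation}\label{s:eq}

\subsection{Notation}
Choose a smooth $1$-form $\theta$ on $T\F$ with $\theta(V)=1$, and put $g=h+\theta^2$. This is a Riemannian metric on $T\F$, complete on each leaf since $M$ is compact. Boundedness always refers to $g$. The radical is parallel, so $\nabla V=\rho\otimes V$ for a $1$-form $\rho$, and $\kappa=\rho(V)$. Let $\phi^s$ be the flow of $V$, and set
\[
K(p,s)=\int_0^s\kappa(\phi^r(p))\,dr .
\]

\begin{fact}\label{fact:null}
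The null geodesic with initial velocity $V(p)$ is complete in the future if and only if $\int_0^{\infty}e^{K(p,s)}ds=\infty$. It is complete in the past if and only if $\int_{-\infty}^0e^{K(p,s)}ds=\infty$.
\end{fact}
\begin{proof}
Its velocity is $aV$, with $a'=-\kappa a^2$. At the point $\phi^s(p)$ we therefore have $a=e^{-K(p,s)}$, and the affine parameter satisfies $dt=e^{K(p,s)}ds$.
\end{proof}

Any other geodesic $\gamma$ can be parametrized so that $h(\gamma',\gamma')=1$, and we always do so. Write $\gamma'=X+aV$, where $X\in\ker\theta$ is a unit vector. Since $a'=(\nabla\theta)(\gamma',\gamma')$ and $(\nabla_V\theta)(V)=-\kappa$, we get
\begin{equation}\label{eq:ric}
a'=-\kappa a^2+\ell(X)\,a+q(X),
\end{equation}
where $\ell$ and $q$ are smooth functions on the compact unit sphere bundle of $\ker\theta$. If $\gamma$ cannot be extended past a finite time $T$, then $\gamma'$ leaves every compact subset of $T\F$. So $|a|\to\infty$ as $t\to T$.

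\subsection{Strips}
Since $\nabla$ is torsion-free,
\[
(\mathcal L_Vh)(Y,Z)=h(\nabla_YV,Z)+h(Y,\nabla_ZV)=0 .
\]
So $\N$ is transversely Riemannian in each leaf, as observed in \cite{Zeg} in the Lorentzian case. Locally in a leaf, $\N$ is given by a submersion $\pi$ onto a Riemannian manifold whose metric pulls back to $h$. This is a Riemannian submersion for $g$. The Koszul formula for $h(\nabla_YZ,\cdot)$, applied to projectable fields, shows that $\pi$ is an affine map from $\nabla$ to the Levi-Civita connection of the quotient.

\begin{lemma}\label{lem:strip}
Let $\gamma$ be a maximal geodesic with $h(\gamma',\gamma')=1$. Let $c$ be the $g$-geodesic with $c'(0)=\gamma'(0)-\theta(\gamma'(0))V$. Define the \emph{strip} $\Sigma(t,s)=\phi^s(c(t))$, for $(t,s)\in\R^2$.
\begin{enumerate}
\item $\Sigma^*h=dt^2$ and $\Sigma^*\theta=ds+m\,dt$, where $m(t,0)=0$ and $\partial_sm$ is bounded.
\item There are functions $B,C$ on $\R^2$ with $2\nabla_{\partial_t}\partial_s\Sigma=BV$ and $\nabla_{\partial_t}\partial_t\Sigma=CV$. A curve $t\mapsto\Sigma(t,s(t))$ is a geodesic if and only if
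\begin{equation}\label{eq:strip}
s''+\kappa\,s'^2+B\,s'+C=0 .
\end{equation}
\item On its whole domain, $\gamma(t)=\Sigma(t,s(t))$ for a solution $s$ of \eqref{eq:strip}.
\end{enumerate}
\end{lemma}
\begin{proof}
The curve $c$ stays orthogonal to $V$ and projects locally to unit speed geodesics \cite{Rei}. The flow $\phi^s$ preserves $h$ and $V$, so $\Sigma^*h=dt^2$. We have $\partial_sm=d\theta(V,\partial_t\Sigma-mV)$, and the second argument is a unit vector. This proves (1).

The maps $\phi^s$ induce isometries between local quotients. Hence $\pi\circ\Sigma$ is locally a geodesic in $t$, independent of $s$. Since $\pi$ is affine, the second covariant derivatives of $\Sigma$ lie in $\ker d\pi=\R V$. This gives (2).

For (3), solve \eqref{eq:strip} with $s(0)=0$ and $s'(0)=\theta(\gamma'(0))$. While the solution exists, $s'=\theta(\gamma')-m(t,s)$, and $|m(t,s)|\le \mathrm{const}\cdot|s|$. By Gronwall's lemma, $s$ and $s'$ stay bounded on compact subintervals of the domain of $\gamma$.
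\end{proof}

\section{Leafwise completeness: a criterion in any codimension}\label{s:crit}

\subsection{Proof of Theorem \ref{thm:criterion}}
Let $\gamma:[0,T)\to F$ be a non-null geodesic that cannot be extended to the finite time $T$. We find an incomplete null geodesic in $F$. Changing the signs of $V$ and $\theta$ and the origin of time if needed, we may assume that $a=\theta(\gamma')\ge1$ and $a\to+\infty$. Since $\eta$ is bounded and $\eta(V)=\kappa$, Equation \eqref{eq:ric} gives
\[
(\log a)'=-\kappa a+O(1)=-\eta(\gamma')+O(1).
\]
Lift $\gamma$ to its strip. As $\iota_Vd\eta=0$, the form $\Sigma^*\eta$ is closed, so $\Sigma^*\eta=d\Phi$ on $\R^2$. Hence $\log a=-\Phi+O(1)$ along $\gamma$.

The vector field $X=\partial_t-m\,\partial_s$ is complete, because $\partial_sm$ is bounded. Use coordinates $(t,r)$ on $\R^2$ in which $r$ is constant along $X$ and $r=s$ on the line $t=T$. Then $s=\sigma(t,r)$ and $\Sigma^*\theta=\partial_r\sigma\,dr$. Both $\partial_t\log\partial_r\sigma=-\partial_sm$ and $\partial_t\Phi=\eta(d\Sigma(X))$ are bounded. So, on $[0,T]\times\R$,
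\[
\log\partial_r\sigma=O(1),\qquad \Phi(t,r)=\Phi(T,r)+O(1).
\]
Along $\gamma$ we have $a=\partial_r\sigma\cdot r'$. It follows that $r'$, $a$ and $e^{-\Phi(T,r(t))}$ have bounded ratios. Thus $r$ is increasing, and $r\to\infty$ because $a\to\infty$. Finally,
\[
\int_{r(0)}^\infty e^{\Phi(T,r)}\,dr=\int_0^Te^{\Phi(T,r(t))}\,r'(t)\,dt<\infty .
\]
Since $\eta(V)=\kappa$, we have $\Phi(T,r)-\Phi(T,0)=K(c(T),r)$. By Fact \ref{fact:null}, the null geodesic through $c(T)\in F$ is incomplete. \qed

\subsection{Applications}
\begin{corollary}\label{cor:cases}
In each of the following cases, a leaf is complete if and only if its null geodesics are complete.
\begin{enumerate}
\item $\mathrm{Ric}(\cdot,V)=0$ on $T\F$. This holds in particular if $\nabla$ is flat.
\item $\F$ is a totally geodesic lightlike foliation of codimension $1$ of a Lorentzian manifold $(M,g_L)$, and $\nabla$ is the induced connection.
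\end{enumerate}
\end{corollary}
\begin{proof}
(1) We have $R(Y,Z)V=d\rho(Y,Z)V$. Taking the trace in $Y$ gives $\mathrm{Ric}(Z,V)=d\rho(V,Z)$. So we may take $\eta=\rho$.

(2) The form $\lambda=g_L(V,\cdot)$ defines $\F$, so $d\lambda=\eta\wedge\lambda$ for a smooth $1$-form $\eta$ on $M$. Then $d\eta\wedge\lambda=0$, which means that $\eta$ is closed on the leaves. For $Y\in TM$,
\[
\eta(V)\lambda(Y)=d\lambda(V,Y)=g_L(\nabla_VV,Y)-g_L(\nabla_YV,V)=\kappa\lambda(Y).
\]
Hence $\eta(V)=\kappa$.
\end{proof}

\begin{example}[\textbf{A flat connection with torsion}]\label{ex:torsion}
On $\R^2/2\pi\Z^2$, let $X=\partial_x$ and $V=\partial_y+(1-\cos x)\partial_x$. Define $\nabla X=0$, $\nabla V=-dx\otimes V$, and $h(X,X)=1$, $h(V,\cdot)=0$. Then $h$ is parallel. Geodesics have velocity $c_1X+c_2e^xV$ with $c_1,c_2$ constant, so
\[
x'=c_1+c_2e^x(1-\cos x).
\]
If $c_1=0$, then $x$ is bounded and the geodesic is complete. If $c_1=c_2=1$, the time needed to cross $[2\pi j-\pi,2\pi j+\pi]$ is $O(e^{-\pi j})$, and the geodesic is incomplete.
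\end{example}

\section{An incomplete example in dimension $3$}\label{s:ex}

Let $\xi=(\xi_0,\xi_1,\xi_2)$ be the coordinates on $\T^3=\R^3/\Z^3$, and let $e=(0,1,0)$. To a vector $\omega=(1,\alpha_1,\alpha_2)$ and a smooth function $\kappa$ on $\T^3$ we associate
\begin{equation}\label{eq:conn}
h=\sum_{i=1}^2(d\xi_i-\alpha_i\,d\xi_0)^2,\qquad \nabla=\nabla^{\rm flat}+\kappa\,d\xi_0\otimes d\xi_0\otimes\omega .
\end{equation}
This connection is torsion-free and preserves $h$. The radical is spanned by $V=\omega$, and $\nabla_VV=\kappa V$. Let $x(s)$ be a strictly decreasing solution of
\begin{equation}\label{eq:x}
x''=\kappa(s\omega+xe)\,x' .
\end{equation}
Then the curve $s\omega+x(s)e$, parametrized by $t=-x$, is a geodesic. If $x$ is defined and bounded on $[0,\infty)$, this geodesic is incomplete.

\subsection{Barriers}
\begin{definition}
A \emph{barrier} for $(\omega,\kappa)$ is a continuous, piecewise $C^2$ function $\beta:[0,\infty)\to(0,\infty)$, with locally finitely many corners, whose speed $b=-\beta'$ is positive, satisfies $b(s^+)\ge b(s^-)$ at each corner, and satisfies
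\[
(\log b)'(s)-\kappa(s\omega+\beta(s)e)>0
\]
on each piece, endpoints included. The infimum of the left hand side is the \emph{margin} of $\beta$.
\end{definition}

\begin{lemma}\label{lem:barrier}
If $(\omega,\kappa)$ has a barrier tending to $0$, then $\nabla$ is incomplete.
\end{lemma}
\begin{proof}
Fix $x_0\in(0,\beta(0))$. For $v\ge0$, let $x_v$ solve \eqref{eq:x} with $x_v(0)=x_0$ and $x_v'(0)=-v$. It is defined on $[0,\infty)$, and $x_v'<0$ if $v>0$. Let $U_0$, resp. $U_1$, be the set of $v$ for which $x_v$ first leaves the region $0<x<\beta(s)$ through $x=0$, resp. through $x=\beta(s)$.

The set $U_0$ is open in $[0,\infty)$, since $x_v'<0$ at the exit time. Let $v\in U_1$, with exit time $s_1$. Then $x_v'(s_1)\ge\beta'(s_1^-)$. In case of equality we would have $x_v''(s_1)=-\kappa b>-b'=\beta''(s_1^-)$, and so $x_v>\beta$ just before $s_1$, which is impossible. Hence $x_v'(s_1)>\beta'(s_1^-)\ge\beta'(s_1^+)$. So $x_v$ crosses $\beta$, and $U_1$ is open.

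Now $0\in U_1$ because $\beta\to0$, and all large $v$ belong to $U_0$. By connectedness, some $v>0$ belongs to neither set. Then $x_v$ is strictly decreasing and bounded.
\end{proof}

\subsection{The induction}
A \textit{stage of order $j$} consists of the following data.
\begin{itemize}
\item A vector $\omega_j\in\{1\}\times\Q^2$, and vectors $n_1,\dots,n_j\in\Z^3$ with $q_i:=n_i\cdot e>0$, such that $n_i\cdot\omega_j>0$ for $i<j$ and $n_j\cdot\omega_j=0$.
\item Numbers $\eps_1,\dots,\eps_j>0$, defining $\kappa_j(\xi)=-\sum_{i\le j}\eps_i\sin(2\pi n_i\cdot\xi)$.
\item A barrier $\beta_j$ for $(\omega_j,\kappa_j)$ with margin $m_j>0$, whose speed tends to $0$, and whose limit $x_j$ lies in $(0,1/(4q_j))$.
\end{itemize}
For any $\eps_1>0$, a stage of order $1$ is given by $\omega_1=(1,0,0)$, $n_1=(0,1,0)$ and $\beta_1(s)=(1+e^{-\eps_1s/2})/8$.

In the next step, the frequency vector is tilted so that the last term of $\kappa_j$ starts to oscillate along the null leaves. At distance $y$ from $x=0$, these oscillations cost the barrier a quantity of order $y^2$. A new term, however small, gains a quantity of order $y$. So we first bring the barrier close enough to $x=0$.

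\begin{lemma}\label{lem:step}
Given a stage of order $j$, there are $n_{j+1}\in\Z^3$ and $v_j\in\{0\}\times\Q^2$, with $n_j\cdot v_j=1$, that have the following property. For every sufficiently small $\eps_{j+1}>0$, then every sufficiently large $S_j$, and then every sufficiently small rational $\eta_j>0$, the vector $\omega_{j+1}=\omega_j+\eta_jv_j$ and a suitable $\beta_{j+1}$ form a stage of order $j+1$ such that
\[
\beta_{j+1}=\beta_j\ \text{ on }[0,S_j],\qquad x_{j+1}\le x_j/2 .
\]
\end{lemma}
\begin{proof}
Write $\omega,n,q,\eps$ for $\omega_j,n_j,q_j,\eps_j$, and use primes for the data of order $j+1$. For $\varpi$ close to $\omega$, put
\[
f_\varpi(\xi)=\sum_{i<j}\frac{\eps_i\cos(2\pi n_i\cdot\xi)}{2\pi\,n_i\cdot\varpi},\qquad\text{so that}\qquad \partial_\varpi f_\varpi=-\sum_{i<j}\eps_i\sin(2\pi n_i\cdot\xi).
\]
The function $f_\varpi$ depends continuously on $\varpi$ in the $C^1$ topology.

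\smallskip
\noindent\textbf{Step 1 (the new term).} The lattice $\omega^\perp\cap\Z^3$ has rank $2$. Choose $n'$ in it, independent of $n$, with $q'=n'\cdot e>0$. A vector of $\omega^\perp$ is determined by its last two coordinates. So there is $v\in\{0\}\times\Q^2$ with $n\cdot v=1$ and $n'\cdot v=0$. Take $\eps'<m_j/2$ with $2\pi\eps'q'<4\eps q$. Then $\beta_j$ is a barrier for $(\omega,\kappa_{j+1})$ with margin at least $m_j/2$, and
\[
P(x):=\eps\sin 2\pi qx+\eps'\sin2\pi q'x>0\qquad\text{for }0<x\le 1/(4q).
\]
Choose $y\in(0,x_j/2)$ with $qy<1/8$ and $q'y<1/4$, so small that
\begin{equation}\label{eq:y}
\eps(1-\cos4\pi qy)\le\pi\mu,\qquad\text{where }\mu:=\tfrac13\eps'\sin2\pi q'y .
\end{equation}
This is possible because the left hand side is $O(y^2)$. Fix a constant $c>0$, small in terms of the data chosen so far. All the bounds $O(c)$ below are independent of $S_j$ and $\eta_j$.

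\smallskip
\noindent\textbf{Step 2 (descent to $y$).} Let $S_j$ be so large that $\beta_j(S_j)<1/(4q)$ and the speed of $\beta_j$ at $S_j$ is less than $c\min e^{f_\omega}$. Put $\beta=\beta_j$ on $[0,S_j]$, and continue $\beta$ by solving
\[
\beta'=-c\exp f_\omega(s\omega+\beta e)
\]
up to the time $S'$ at which $\beta=y$. The speed jumps upward at $S_j$. On $[S_j,S']$ we have
\[
(\log b)'-\kappa_{j+1}(s\omega+\beta e)=P(\beta)-b\,\partial_ef_\omega\ \ge\ \min_{[y,1/(4q)]}P-O(c)>0 .
\]
So $\beta$ has positive margin on the compact interval $[0,S']$. This remains true when $\omega$ is replaced by $\omega'=\omega+\eta v$ with $\eta>0$ small. We also take $\eta$ so small that $\eta S'<qy$ and $n_i\cdot\omega'>0$ for $i<j$. Note that $n\cdot\omega'=\eta$ and $n'\cdot\omega'=0$.

\smallskip
\noindent\textbf{Step 3 (the new tail).} For $s\ge S'$, continue $\beta$ by solving
\[
\beta'=-2c\exp\big(f_{\omega'}(s\omega'+\beta e)+A(s)\big),\qquad A(s)=-\int_{S'}^s\big(\eps\sin2\pi(\eta r+qy)+2\mu\big)\,dr .
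\]
For small $\eta$, the speed jumps upward at $S'$. Put $\psi=\eta S'+qy$ and $\sigma=\eta(s-S')$, so that $0<\psi<2qy<1/4$. Then
\[
A(s)=\frac{\eps}{2\pi\eta}\big(\cos2\pi(\psi+\sigma)-\cos2\pi\psi\big)-2\mu(s-S').
\]
The first term is nonpositive if $\sigma\le1/2$. If $\sigma\ge1/2$, it is at most $\mu/(2\eta)\le\mu(s-S')$, by \eqref{eq:y}. Hence $A(s)\le-\mu(s-S')$ for all $s\ge S'$.

It follows that $b\to0$, and that $b=O(c)$ and $y-\beta=O(c)$ on $[S',\infty)$. On this interval,
\begin{align*}
(\log b)'-\kappa_{j+1}(s\omega'+\beta e)
&=\eps'\sin2\pi q'\beta-2\mu-b\,\partial_ef_{\omega'}\\
&\qquad+\eps\big(\sin2\pi(\eta s+q\beta)-\sin2\pi(\eta s+qy)\big)\ =\ \mu+O(c).
\end{align*}
For $c$ small, this is at least $\mu/2$ and $\beta$ stays above $y/2$. So $\beta_{j+1}=\beta$ has the required properties.
\end{proof}

We apply Lemma \ref{lem:step} repeatedly, with $S_j$ increasing to infinity and $\beta_j(S_j)\le2x_j$. Put $m_j^*=\min(1,m_1,\dots,m_j)$. The order of the choices allows us to impose
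\begin{gather}
\eps_{j}\le e^{-2^j-|n_j|^2},\qquad \eps_{j+1}\le\min\big(\eps_j/2,\ 2^{-j-2}m_j^*\big),\label{eq:eps}\\
\eta_j|v_j|\,\big(1+S_j\|d\kappa_{j+1}\|_\infty\big)\le2^{-j-2}m_j^*,\label{eq:eta1}\\
\eta_1\le1/8,\qquad\eta_{j+1}\le\eta_j^2/8,\qquad \eta_j|n_i\cdot v_j|\le2^{-j}\eta_i\quad(i<j).\label{eq:eta2}
\end{gather}
Then $\omega_j$ converges to a vector $\omega$, and
\[
\kappa(\xi)=-\sum_{i\ge1}\eps_i\sin(2\pi n_i\cdot\xi)
\]
is real analytic. Let $\beta$ be the function equal to $\beta_j$ on $[0,S_j]$ for all $j$. It tends to $0$. By \eqref{eq:eps} and \eqref{eq:eta1},
\[
|\kappa(s\omega+xe)-\kappa_j(s\omega_j+xe)|\le m_j/2\qquad\text{for }0\le s\le S_j .
\]
So $\beta$ is a barrier for $(\omega,\kappa)$, and the connection \eqref{eq:conn} is incomplete by Lemma \ref{lem:barrier}.

\subsection{Completeness of the null geodesics}
The next lemma ends the proof of Theorem \ref{thm:example}.

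\begin{lemma}
For the pair $(\omega,\kappa)$ just constructed, all null geodesics are complete.
\end{lemma}
\begin{proof}
Put $\delta_i=n_i\cdot\omega$. By \eqref{eq:eta2}, $\eta_i/2\le\delta_i\le2\eta_i$. Hence $0<\delta_i\le1/4$ and $\delta_{i+1}\le\delta_i^2$. Fix $\xi\in\T^3$, put $\psi_i=n_i\cdot\xi$, and let $d_i$ be the distance from $\psi_i$ to $\Z$. Then
\[
K(\xi,s)=\sum_iK_i(s),\qquad K_i(s)=\frac{\eps_i}{2\pi\delta_i}\big(\cos2\pi(\psi_i+\delta_is)-\cos2\pi\psi_i\big).
\]
We have $K(\xi,-s)=K(-\xi,s)$, and $\partial_sK$ is bounded. By Fact \ref{fact:null}, it is enough to find a sequence $s\to+\infty$ along which $K(\xi,s)$ is bounded below.

Given $j$, choose $s\in[1/\delta_j,2/\delta_j)$ with $\psi_j+\delta_js\in\Z$. Then, for $i=j-1,\dots,1$ in turn, increase $s$ by less than $1/\delta_i$ so that $\psi_i+\delta_is\in\Z$. The final value $s_j$ lies in $[1/\delta_j,3/\delta_j]$. For $2\le i\le j$, the number $\psi_i+\delta_is_j$ is within $2\delta_i/\delta_{i-1}$ of $\Z$, and for $i=1$ it is an integer. Since $8u^2\le1-\cos2\pi u\le2\pi^2u^2$ for $|u|\le1/2$, we get
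\[
K_i(s_j)\ge\eps_id_i^2/\delta_i-4\pi\eps_i\qquad(i\le j).
\]
For $i>j$ we have
\[
|K_i(s_j)|\le2\pi\eps_i\big(d_is_j+\delta_is_j^2/2\big)\le6\pi\eps_id_i/\delta_j+9\pi\eps_i .
\]
With $D_j=\sum_{i\ge j}\eps_id_i$, this gives
\[
K(\xi,s_j)\ge\frac{\eps_jd_j^2-6\pi D_{j+1}}{\delta_j}-9\pi\sum_i\eps_i .
\]
It remains to see that $\eps_jd_j^2\ge6\pi D_{j+1}$ for infinitely many $j$. Otherwise, for all large $j$, we have $0<D_{j+1}\le\eps_j$ and
\[
D_j\le\sqrt{6\pi\eps_jD_{j+1}}+D_{j+1}\le6\sqrt{\eps_jD_{j+1}} .
\]
Since $\eps_j\le e^{-2^j}$, the negative numbers $L_j=2^{-j}\log(D_j/36)$ then satisfy $L_{j+1}\ge L_j+1/2$ for all large $j$. This is absurd.
\end{proof}

\subsection{Proof of Corollary \ref{cor:lor}}
On $\T^3\times\R/2\pi\Z$, with last coordinate $u$, consider the Lorentzian metric
\[
g_L=h+2\,du\,d\xi_0-2\kappa\sin u\;d\xi_0^2 .
\]
Let $Y,Z$ be constant vector fields on $\T^3$. Along $u=0$, the Koszul formula shows that $\nabla_YZ$ is orthogonal to $\T^3$, and that $g_L(\nabla_YZ,\partial_u)=\kappa\,d\xi_0(Y)\,d\xi_0(Z)$. So $\{u=0\}$ is totally geodesic and lightlike, with induced connection \eqref{eq:conn}.

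Now consider any compact totally geodesic lightlike hypersurface. For $Z$ tangent to it, the ambient and the intrinsic values of $\mathrm{Ric}(Z,V)$ agree, since they differ by a term $g_L(R(\cdot,Z)V,V)=0$. For an Einstein metric, they are proportional to $g_L(Z,V)=0$. Corollary \ref{cor:cases} applies. \qed

\section{Riemannian null flows: the arithmetic condition}\label{s:arith}

\subsection{Prerequisites on Riemannian flows}\label{ss:carriere}
\begin{fact}[Carri\`ere \cite{Car84}; the statement is recalled in \cite{HoM}]\label{fact:carriere}
Let $\N$ be an oriented Riemannian flow on a compact orientable manifold. The closure of any leaf has a saturated neighborhood $U$ on which $\N$ is smoothly conjugate, as a foliation, to the suspension of the product of a minimal translation of a torus and a rotation of a ball.
\end{fact}

Write the rotation as an exponential. Then $\N|_U$ is defined by a one-parameter subgroup of a compact group acting on $U$. Taking its closure, we get an effective action of a torus $\T^k$ on $U$, and a vector $\omega\in\R^k$ with rationally independent coordinates, whose fundamental vector field $Y$ spans $T\N$.

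The action is free on a dense open subset of $U$. A free orbit is a leaf closure, and the asymptotic direction of $\N$ in it determines $\omega$ up to scale and $\mathrm{GL}_k(\Z)$. Two neighborhoods that meet have a free orbit in common. Since $M$ is connected, they all give the same frequency vector.

\subsection{A quasi-periodic equation}
\begin{proposition}\label{prop:ode}
Let $I$ be an open interval, and let $A,B,C$ be smooth functions on $I\times\T^k$ such that $A(t,\cdot)$ has mean zero for every $t$. If $\omega$ has finite uniform exponent, then every maximal solution of
\begin{equation}\label{eq:qp}
s''+A(t,s\omega)\,s'^2+B(t,s\omega)\,s'+C(t,s\omega)=0
\end{equation}
is defined on $I$.
\end{proposition}
\begin{proof}
Suppose that a solution ends at $T\in I$, say in the future. Then $|s'|\to\infty$, because the coefficients and their derivatives are bounded near $t=T$. After changing the signs of $s$ and $\omega$ if needed, and translating the variables, we may assume that $s(0)=0$, that $s'\ge1$ on $[0,T)$, and that $s'\to+\infty$. From $(\log s')'=-As'+O(1)$ we see that $s\to\infty$.

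Take $s\in[0,\infty)$ as the variable, and put $w=dt/ds$. For some $C_0$,
\begin{equation}\label{eq:w}
\Big|\frac{d}{ds}\log w-A(t(s),s\omega)\Big|\le C_0\,w,\qquad\int_0^\infty w\,ds=T .
\end{equation}
We will find arbitrarily large $\Lambda$ such that $\int_\Lambda^{2\Lambda}w\,ds$ is bounded below by a fixed positive number. This contradicts \eqref{eq:w}.

By hypothesis, there are $\tau\ge1$ and arbitrarily large $Q$ such that $|n\cdot\omega|>Q^{-\tau}$ for all $0<|n|\le Q$. Put $R=Q^{2\tau}$. All estimates below are uniform on $[0,T]\times\T^k$, and their constants do not depend on $Q$. A quantity is \textit{negligible} if it is $O(R^{-N})$ for every $N$. A subscript $n\in\Z^k$ denotes a Fourier coefficient in $\xi\in\T^k$.

\smallskip
\noindent\textbf{Step 1 (an approximate primitive).} Let
\[
f=\sum_{0<|n|\le Q}\frac{A_n(t)}{2\pi i\,n\cdot\omega}\,e^{2\pi in\cdot\xi}.
\]
Since $A$ is smooth and has mean zero, $A-\partial_\omega f$ is negligible. Every derivative of $f$ in $(t,\xi)$ is $O(R^{1/2})$.

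\smallskip
\noindent\textbf{Step 2 (a resonant subspace).} Put $b=2k+2$. For $0\le j\le k+1$, let $W_j\subset\R^k$ be spanned by the $n\in\Z^k$ with $|n|\le R$ and $|n\cdot\omega|\le R^{-jb}$. These spaces decrease, so $W_j=W_{j+1}=:W$ for some $j\le k$. Put
\[
\lambda=R^{jb},\qquad \Lambda=\lambda R^{k+2}.
\]
Thus $\Lambda$ tends to infinity with $Q$ and is bounded by a fixed power of $R$. If $|n|\le R$ and $n\notin W$, then $|n\cdot\omega|>1/\lambda$.

Choose a basis of $W$ among the vectors that define $W_{j+1}$. Its Gram determinant is at least $1$ and its vectors have length at most $R$. So the smallest singular value of its matrix is at least $(\sqrt kR)^{1-k}$. The orthogonal projection $\omega_W$ of $\omega$ onto $W$ therefore satisfies
\begin{equation}\label{eq:omW}
|\omega_W|=O(R^{k-1-b}/\lambda).
\end{equation}

\smallskip
\noindent\textbf{Step 3 (normalization).} Let $\Pi$ be the operator of averaging over the closed subgroup of $\T^k$ annihilated by $W\cap\Z^k$. It is positive, commutes with derivatives, and keeps exactly the Fourier modes in $W$. Put
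\[
J=\Pi(e^f),\qquad u=e^f/J .
\]
Then $u>0$ and $\Pi u=1$. In particular $u(t,\cdot)$ has mean $1$.

For a derivative $\partial^\alpha$ in $(t,\xi)$, Step 1 gives $|\partial^\alpha e^f|=O(R^{|\alpha|/2})\,e^f$. Applying $\Pi$ gives $|\partial^\alpha J|=O(R^{|\alpha|/2})\,J$, and therefore $|\partial^\alpha u|=O(R^{|\alpha|/2})\,u$. Integrating over $\T^k$, we obtain for $n\ne0$, $0\le l\le2$ and every $N\ge0$
\[
|\partial_t^lu_n|=O\big(R^{l/2}(R^{1/2}/|n|)^N\big).
\]
So the modes $|n|>R$ of $u$ and $\partial_tu$ have a negligible sum, and $u=O(R^k)=o(\Lambda)$. Define
\[
G=\sum_{|n|\le R,\ n\notin W}\frac{u_n(t)}{2\pi i\,n\cdot\omega}\,e^{2\pi in\cdot\xi}.
\]
Then $u-1-\partial_\omega G$ and $\partial_tu-\partial_\omega\partial_tG$ are negligible. Moreover $G$, $\partial_tG$ and $\partial_t^2G$ are $O(\lambda R^{k+1})=o(\Lambda)$.

Finally, the gradient of $J$ in $\xi$ lies in $W$. By \eqref{eq:omW},
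\begin{equation}\label{eq:E}
E:=A-\partial_\omega\log u=(A-\partial_\omega f)+\partial_{\omega_W}\log J=o(1/\Lambda).
\end{equation}

\smallskip
\noindent\textbf{Conclusion.} Evaluate all functions at $(t(s),s\omega)$. Then $dG/ds=\partial_\omega G+w\,\partial_tG$, and similarly for $\partial_tG$. Since $\int w\,ds\le T$, we get, uniformly for $0\le S\le2\Lambda$,
\begin{equation}\label{eq:avg}
\int_0^Su\,ds=S+o(\Lambda),\qquad\int_0^S\partial_tu\,ds=o(\Lambda).
\end{equation}
Put $z=u/w$. By \eqref{eq:w} and \eqref{eq:E},
\[
\frac{dz}{ds}\le|E|\,z+\partial_tu+C_0u .
\]
Let $Z$ be the maximum of $z$ on $[0,2\Lambda]$. We have $z(0)=o(\Lambda)$. Integrating and using \eqref{eq:avg} gives $Z\le o(1)Z+2C_0\Lambda+o(\Lambda)$. So $Z\le(2C_0+1)\Lambda$ for large $Q$. Using \eqref{eq:avg} again,
\[
\int_\Lambda^{2\Lambda}w\,ds\ \ge\ \frac1Z\int_\Lambda^{2\Lambda}u\,ds\ \ge\ \frac{1-o(1)}{2C_0+1}.\qedhere
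\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:arith}}
(1) Suppose that a non-null geodesic $\gamma$ ends at a finite time $T$. Let $c$ be as in Lemma \ref{lem:strip}. Take a neighborhood $U$ of the leaf of $\N$ through $c(T)$ as in Subsection \ref{ss:carriere}, and an open interval $I\ni T$ with $c(I)\subset U$. The flow of $Y$ preserves $T\F$, so the whole torus does, by continuity. Put $\Psi(t,\xi)=\xi\cdot c(t)$. Then $\partial_t\Psi$ and $\partial_\omega\Psi=Y$ are tangent to $\F$, and $(t,s)\mapsto\Psi(t,s\omega)$ is a reparametrization of the strip of $\gamma$ over $I$.

Lemma \ref{lem:strip}(2) applies with $Y$ in place of $V$. In the new parametrization, the geodesic equation is \eqref{eq:qp}, where
\[
A=\frac{\theta(\nabla_YY)}{\theta(Y)},\qquad B=\frac{2\,\theta(\nabla_{\partial_t}Y)}{\theta(Y)},\qquad C=\frac{\theta(\nabla_{\partial_t}\partial_t\Psi)}{\theta(Y)}
\]
are evaluated along $\Psi$, and so are smooth on $I\times\T^k$. By unique ergodicity, $\frac1s\int_0^sA(t,r\omega)\,dr$ tends to the mean of $A(t,\cdot)$ as $s\to\pm\infty$. The null geodesic through $c(t)$ is complete, so this mean is zero by Fact \ref{fact:null}. Proposition \ref{prop:ode} now extends $\gamma$ past $T$, a contradiction.

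\medskip
(2) Let $p$ belong to a free orbit. As no leaf of $\N$ is dense, $k<\dim M$. Choose $V$ equal to $Y$ near this orbit, and a strip with $c(0)=p$ and $c'(0)$ not tangent to the orbit. Using a slice that contains $c$, identify a neighborhood of the orbit with $\T^k\times\mathbb B$, where $\mathbb B$ is a ball with coordinates $y=(y_1,y_2,\dots)$, in such a way that $V=\omega$ and $c(t)=(0;t,0,\dots,0)$ for small $t$.

Adding to $\nabla$ a symmetric $2$-form with values in $T\N$ gives another torsion-free connection preserving $h$. The connection
\[
\nabla^0=\nabla-(\rho\otimes\theta+\theta\otimes\rho-\kappa\,\theta\otimes\theta)\otimes V
\]
satisfies $\nabla^0V=0$. As in (1), its geodesic equation in the strip is $s''+C(t,s\omega)=0$ for small $t$, with $C$ smooth.

For large $j$, let $n_j\in\Z^k$ be a shortest nonzero vector with $|n_j\cdot\omega|\le e^{-j}$. Since $\omega$ has infinite uniform exponent, $\log|n_j|=o(j)$. Let $\chi_0$ be a smooth function supported in $(-1,1)$ with $\sum_{j\in\Z}\chi_0(\cdot-j)=1$. For $t<0$, put $s(t)=e^{-1/t}$ and
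\[
A(t,\xi)=(2t-1)\,e^{1/t}\sum_{j\ \mathrm{large}}\chi_0(-1/t-j)\,\cos\big(2\pi n_j\cdot(\xi-s(t)\omega)\big).
\]
On the support of the $j$-th term we have $|n_j\cdot\omega|\,s(t)=O(1)$, and the derivatives of order $N$ of this term are $O\big(e^{-j}(j^2|n_j|)^N\big)$. They tend to $0$ as $j\to\infty$. So $A$ extends smoothly by zero to $t\ge0$. For $t<0$ close to $0$,
\[
s''+A(t,s\omega)\,s'^2=\frac{(1-2t)\,s}{t^4}+\frac{2t-1}{s}\cdot\frac{s^2}{t^4}=0 .
\]

Let $\sigma$ be a constant $1$-form on $\T^k$ with $\sigma(\omega)=1$. Let $\chi$ be a cutoff function on $\mathbb B$, with small support and equal to $1$ near $0$. Define
\[
\nabla^1=\nabla^0+\chi(y)\big(A(y_1,\xi)\,\sigma\otimes\sigma-C(y_1,\xi)\,dy_1\otimes dy_1\big)\otimes V .
\]
For small $t$, its geodesic equation in the strip is $s''+A(t,s\omega)s'^2=0$. So $s(t)=e^{-1/t}$ gives an incomplete geodesic.

We have $\nabla^1_VV=\chi(y)A(y_1,\xi)V$ in $\T^k\times\mathbb B$, and $\nabla_V^1V=0$ elsewhere. On each torus $\T^k\times\{y\}$, the coefficient is a trigonometric polynomial with mean zero. Hence $K$ is bounded along each leaf of $\N$, and all null geodesics of $\nabla^1$ are complete. \qed

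\subsection{Proof of Corollary \ref{cor:dim}}
Let $\dim M\le2$. If the leaves have dimension $1$, every geodesic is null. Otherwise $\F$ has codimension $0$ and $k\le2$, so it is enough to check that $\omega$ has finite uniform exponent. This is clear for $k=1$. For $\omega=(1,\alpha)$, let $q_j$ be the denominators of the convergents of $\alpha$. Then $|n\cdot\omega|\ge1/(2q_j)$ whenever $0<|n|<q_j$, which gives the claim.

Theorem \ref{thm:example} is the case $m=d=3$. The linear foliation of $\T^3$ spanned by $\omega$ and $e$ is totally geodesic for \eqref{eq:conn}, and one of its leaves contains the incomplete geodesic. This is the case $m=3$, $d=2$. The other cases are obtained by taking products with Euclidean tori, tangent or transverse to the leaves. \qed

\section{Completeness of almost every geodesic}\label{s:ae}

For $S>0$, put $f_S=-\frac1S\int_0^S(S-r)\,\kappa\circ\phi^r\,dr$. Integration by parts gives
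\begin{equation}\label{eq:birk}
\kappa-Vf_S=K(\cdot,S)/S .
\end{equation}
Along a geodesic with $a>0$, put $w=1/a$. By \eqref{eq:ric}, $w'=\kappa-\ell w-qw^2$. Hence, for a smooth function $f$ on $M$ and for $w\le1$,
\begin{equation}\label{eq:logw}
(\log w-f)'=\frac{\kappa-Vf}{w}+O_f(1),
\end{equation}
where the last term is bounded in terms of $f$.

\subsection{Proof of Theorem \ref{thm:ae}(1)}
First, $K(\cdot,S)/S$ tends to $0$ uniformly as $S\to\infty$. Otherwise $\kappa$ has nonzero integral for some $\phi$-invariant probability measure, hence for an ergodic one. Birkhoff's theorem and Fact \ref{fact:null} would then give an incomplete null geodesic. By \eqref{eq:birk}, for every $\eps>0$ there is a smooth $f$ with $|\kappa-Vf|\le\eps$.

Let $\mathcal P$ be the unit sphere bundle of $\ker\theta\simeq T\F/T\N$. The transverse measure, the leafwise volume of $g$ and the round measure on the fibers define a finite measure $\nu$ on $\mathcal P$. Let $H$ and $\widetilde V$ be the vector fields on $\mathcal P$ that lift $X\in\mathcal P$ and $V$ horizontally, for the metric connection induced by $\nabla$ on $T\F/T\N$. The flow $\phi^s$ preserves $h$ and $V$, and so it preserves the leafwise volume. Hence $\widetilde V$ preserves $\nu$.

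Identify the set $\{h=1,\ a>1\}$ with $\mathcal P\times(0,1)$, with coordinates $(X,w)$. On it, the geodesic flow is generated by
\[
H+w^{-1}\widetilde V+(\kappa-\ell w-qw^2)\,\partial_w .
\]
Its divergence for the measure $d\nu\,dw$ is $\operatorname{div}H-\ell-2qw$, which is \textit{bounded}.

For $w_0>0$, let $\mathcal A$ be the set of points with $w\ge w_0$ whose forward orbit stays in $\mathcal P\times(0,1)$ and ends at a time $T\le1$. Along such an orbit, $w\to0$. Fix $\eps$ and $f$ as above. For large $L$, each of these orbits crosses the slab
\[
\mathcal Y=\{-L-1\le\log w-f\le-L\}.
\]
By \eqref{eq:logw}, it satisfies
\[
1\le\int_0^T\mathbf 1_{\mathcal Y}\,\big(\eps/w+O_f(1)\big)\,dt .
\]
Integrate over $\mathcal A$ and exchange the integrals. For $t\le1$, the time-$t$ map is injective and its Jacobian is bounded below along these orbits. So, with a constant $C_1$ independent of $\eps$, $f$ and $L$, the measure of $\mathcal A$ is at most
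\[
C_1\int_{\mathcal Y}\big(\eps/w+O_f(1)\big)\,d\nu\,dw\ \le\ C_1\,\nu(\mathcal P)\,\big(\eps+O_f(e^{-L})\big).
\]
Letting $L\to\infty$ and then $\eps\to0$, we see that $\mathcal A$ has measure zero.

Every future incomplete geodesic with $h(\gamma',\gamma')=1$ belongs, at some rational time, to such a set $\mathcal A$, defined with $V$ or $-V$ and with $w_0$ rational. The time-$t$ maps of the geodesic flow preserve null sets. So the initial vectors of these geodesics form a null set. Rescaling and reversing time ends the proof. \qed

\subsection{Proof of Theorem \ref{thm:ae}(2)}
We use the following recurrence theorem, which is needed nowhere else in the paper.

\begin{fact}[Moshchevitin \cite{Mos}]\label{fact:mos}
Let $\omega\in\R^k$ have rationally independent coordinates, and let $A\in C^\infty(\T^k)$ have mean zero. Then $\liminf_{s\to+\infty}\big|\int_0^sA(r\omega)\,dr\big|=0$.
\end{fact}

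In view of (1), we may assume that the null geodesic through some point $p$ is incomplete. Take the torus action of Subsection \ref{ss:carriere} near the closure $\mathcal O$ of its leaf, and choose $V=Y$ near $\mathcal O$. By Fact \ref{fact:mos}, applied to $\pm\omega$, and Fact \ref{fact:null}, the function $\xi\mapsto\kappa(\xi\cdot p)$ has nonzero mean. Changing the sign of $V$, we may assume that the mean is negative.

By unique ergodicity and \eqref{eq:birk}, there is a smooth $f$ such that $\kappa-Vf$ is bounded above by a negative constant on a neighborhood of $\mathcal O$. Let $\zeta$ be a $\T^k$-invariant smooth function, supported in this neighborhood and equal to $1$ on $\mathcal O$. Since $V\zeta=0$, we have $|(\zeta\circ\gamma)'|\le C_2$ along all geodesics with $h(\gamma',\gamma')=1$, for some $C_2>0$.

Put $y=we^{-f}$. By \eqref{eq:logw}, there are $\mu,y_0>0$ such that $y'\le-\mu$ whenever $\zeta>0$ and $y\le y_0$. Consider a geodesic starting with
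\[
\zeta>1/2,\qquad 0<y<\min\big(y_0,\ \mu/(2C_2)\big).
\]
Up to time $1/(2C_2)$ it stays in the region $\zeta>0$. If it existed that long, $y$ would become negative. So it is incomplete. After rescaling, these initial conditions form a nonempty open subset of $TM$. \qed

\end{document}
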